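# Matter-Wave Fields for Double-Slit Atom Interferometry: Arbitrary Waveforms from a Static Beam Splitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soliton interferometer needs a beam splitter that turns one falling condensate into a prescribed pair of pulses. An exact double-pulse solution has been proposed for this purpose, for an antiharmonic barrier with gravity, but it does not conserve the number of atoms. We keep the Gross–Pitaevskii equation and gravity, and design the barrier instead. We prove that a time-independent repulsive barrier of finite extent can convert a falling bright soliton into any waveform with the same atom number, to any prescribed accuracy. The same holds for any smooth, rapidly decreasing pulse launched fast enough. In particular, a soliton can be split into an exact bisoliton with any populations, separation, relative velocity and relative phase, with arbitrarily little radiation. A fast collision with a point barrier leaves at most 83% of the atoms in two solitons.

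## 1. Introduction

Bisolitons are natural carriers for an atomic double-slit experiment, since each of their two pulses resists dispersion while a phase difference builds up between them. Such an experiment usually starts from a single-hump Bose–Einstein condensate and divides it with a laser barrier. One must then know which double-pulse fields the barrier can deliver.

Ngek, Dikandé and Moubissi [1] studied this question for the Gross–Pitaevskii (GP) equation with gravity and an antiharmonic barrier. They proposed a bisoliton obtained by non-isospectral inverse scattering, and favored it over the Hermite–Gaussian and super-sech variational modes. We show in Sect. 4 that their expression is not a solution. We also recall there why a parabola cannot divide a symmetric condensate into unequal pulses. The dynamics in this potential has been studied in refs. [2,3].

Most other work concerns narrow barriers [4–7]. The closest rigorous result is due to Holmer, Marzuola and Zworski [4]. They proved that a fast soliton crossing a delta barrier, with linear scattering amplitudes $\mathsf t$ and $\mathsf r$, produces solitons of relative amplitudes $(2|\mathsf t|-1)_+$ and $(2|\mathsf r|-1)_+$, together with radiation. When both solitons are present, the fraction of the atoms that they contain is
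$$2(|\mathsf t|+|\mathsf r|-1)\le 2\sqrt2-2\approx0.83 .$$
Barriers in the interaction strength have also been proposed [8], and the fission of an already prepared multisoliton has been investigated [9].

Much wider classes of states can be reached when the potential is modulated in time. Approximate controllability results of this kind are known for linear and nonlinear Schrödinger equations [10–13]. To our knowledge, there is no such result for a potential that does not depend on time.

In this work, we prove that static barriers are universal: the atom number is the only constraint on the output waveform. The barrier is a chain of Bragg gratings, which act on a fast pulse as spectral filters. Such gratings are familiar for matter waves [14,15], as is the shaping of optical pulses by dispersion and the Kerr effect [16]. The difficulty is that a filter used in transmission is causal, so its phase is tied to its losses. We overcome this by letting the interactions convert a very weak loss into an arbitrary spectral phase.

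## 2. Falling Condensate in a Static Barrier

Consider an attractive condensate in a vertical waveguide, with the $x$ axis pointing downward. In dimensionless variables the GP equation reads
$$iu_t+u_{xx}+2|u|^2u=[W(x)-gx]\,u, \tag{1}$$
where $g\ge0$ and $W$ is real, smooth and compactly supported. This is the model of ref. [1] with the parabola replaced by $W$.

We write $\|\cdot\|$ for the $L^2$ norm, so that $\|u\|^2$ is the atom number, and $\mathcal S$ for the Schwartz class. The Fourier transform is $\mathcal Fw(\eta)=\hat w(\eta)=(2\pi)^{-1/2}\int e^{-i\eta y}w\,dy$, and $\mu(D)$ multiplies $\hat w$ by $\mu(\eta)$. We denote by $\Phi_t$ the flow of the free equation $iw_t+w_{yy}+2|w|^2w=0$.

For $W=0$, gravity is removed by passing to a falling frame [17]. Indeed, Eq. (1) is then solved by the *free packet*
$$e^{i[K(x-Z)+S]}\,(\Phi_tw)(x-Z),\qquad \dot Z=2K,\quad \dot K=g,\quad \dot S=K^2+gZ. \tag{2}$$

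We use the following standard facts [18,19]. Equation (1) has unique global solutions in $C_tL^2\cap L^4_{t,\rm loc}L^\infty$, and they conserve $\|u\|$. The state $\Phi_tw$ is continuous in $(t,w)\in\mathbb R\times L^2$. Bounded subsets of $\mathcal S$ remain bounded under $\Phi_t$ over bounded times. Finally, if $ir_t+r_{xx}+gxr=F_1+F_2$ on an interval $J$ starting at $t_0$, the Strichartz estimate gives
$$\|r\|_{L^4_JL^\infty}\le C\big(\|r(t_0)\|+\|F_1\|_{L^1_JL^2}+\|F_2\|_{L^{4/3}_JL^1}\big). \tag{3}$$

For an initial wave number $v$, the center of the pulse follows $X(t)=2vt+gt^2$. We set
$$(G_tw)(x)=e^{i(v+gt)x}\,w(x-X(t)).$$

**Theorem.** *Let $w_0\in\mathcal S$ and $f\in L^2$ satisfy $\|f\|=\|w_0\|$, and let $\varepsilon,t_1>0$. There are $t_*,c,C,v_0>0$ and $y_*\in\mathbb R$ with the following property. For every $v\ge v_0$ there is a smooth time-independent barrier $W$, with*
$$0\le W\le Cv,\qquad \operatorname{supp}W\subset[cv,\;X(t_*)-cv],$$
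*such that the solution of Eq. (1) with $u(0)=e^{ivx}w_0$ obeys*
$$\big\|u(t)-e^{i\theta(t)}G_t\big[(\Phi_{t-t_*}f)(\cdot-y_*)\big]\big\|<\varepsilon,\qquad t_*\le t\le t_*+t_1, \tag{4}$$
*for some real phase $\theta(t)$.*

*If $g>0$ and $w_0=\nu\,\mathrm{sech}(\nu x)$, the same conclusion holds for this soliton released from rest at $x=-v^2/g$, at time $-v/g$, with the barrier already in place.*

The barrier height is thus negligible compared with the kinetic energy $v^2$. The shift $y_*$ only represents a small change in the arrival time. In the rest of this section we construct the barriers and compute their action. The proof is completed in Sect. 3.

Fix a time step $h>0$ and envelopes $q_1,\dots,q_N\in C_c^\infty(\mathbb R;\mathbb C)$. Choose real $p_j\in C_c^\infty$ with $p_j\ge2|q_j|$, and put $p_j=q_j=0$ for all other integers $j$. Define the sites $x_j=X(jh)$ and the local wave numbers $k_j=v+gjh$, so that $k_j^2-gx_j=v^2$. The barrier is $W=\sum_jW_j$, where
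$$W_j=2k_j\big[p_j(\xi)+2\operatorname{Re}\big(q_j(\xi)e^{2i\Theta_j(\xi)}\big)\big],\qquad \Theta_j(\xi)=k_j\xi-\int_{-\infty}^\xi p_j, \tag{5}$$
and $\xi=x-x_j$. For large $v$ it satisfies $0\le W\le Cv$.

With each envelope $q$ we associate the usual coupled-mode equations [20],
$$i(a_\tau+a_\xi)=qb,\qquad i(b_\tau-b_\xi)=\bar qa. \tag{6}$$
Stationary solutions $a=Ae^{i\eta(\xi-\tau)}$, $b=Be^{-i\eta(\xi+\tau)}$ satisfy
$$A'=-iqe^{-2i\eta\xi}B,\qquad B'=i\bar qe^{2i\eta\xi}A .$$
Take $(A,B)=(1,0)$ at $\xi=+\infty$. Then
$$A(\xi)=1+\iint_{\xi<\xi'<\xi''}q(\xi')\bar q(\xi'')\,e^{2i\eta(\xi''-\xi')}A(\xi'')\,d\xi'd\xi''. \tag{7}$$
The transmission coefficient is $T_q(\eta)=1/A(-\infty)$. Since $|A|^2-|B|^2=1$, we have $|T_q|\le1$. Iteration of Eq. (7) shows that all $\eta$-derivatives of $A$ and $B$, and hence of $T_q$, are bounded. Each $\xi$-derivative costs at most one power of $\eta$.

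To compare approximate and exact solutions, we need an estimate that survives the growth of $W$ with $v$. The residual of a field $U$ is $F=iU_t+U_{xx}+2|U|^2U-(W-gx)U$.

**Lemma.** *Let $|W|\le\Gamma v$, and let $u$ solve Eq. (1) with $\|u\|\le\Gamma$. Let $U$ satisfy $\|U\|+\|U\|_\infty\le\Gamma$ on an interval $I$ of length at most one starting at $t_0$. Suppose that*
$$d:=\|u(t_0)-U(t_0)\|+\int_I\|F\|\,dt\le v^{-1/3}.$$
*For $v$ large in terms of $\Gamma$, we then have $\|u-U\|\le C_\Gamma d$ on $I$.*

*Proof.* The difference $r=u-U$ satisfies
$$ir_t+r_{xx}+gxr=(W-2|u|^2)r-2(|u|^2-|U|^2)U-F .$$
The first coefficient on the right is real, so
$$\frac{d}{dt}\|r\|\le C(1+\|r\|_\infty)\|r\|+\|F\|. \tag{8}$$

Apply Eq. (3) on a subinterval $J$ of length at most $1/v$. We have $\|Wr\|_{L^1_JL^2}\le\Gamma\sup_J\|r\|$. The cubic terms are bounded pointwise by $C(|u|^2+|U|^2)|r|$. Their $L^{4/3}_JL^1$ norm is therefore at most $C|J|^{1/2}\|r\|_{L^4_JL^\infty}$, which can be absorbed on the left. This gives $\|r\|_{L^4_JL^\infty}\le C(\sup_J\|r\|+d)$. Using Hölder's inequality and summing over at most $v+1$ subintervals, we find
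$$\int_{t_0}^t\|r\|_\infty\,dt'\le Cv^{1/4}\Big(\sup_{[t_0,t]}\|r\|+d\Big).$$

Put $C_\Gamma=2e^{2C}$, with $C$ from Eq. (8). As long as $\|r\|\le C_\Gamma d$, the last integral is $O(v^{-1/12})$ and hence less than one. Gronwall's inequality then gives $\|r\|\le e^{2C}d$. By continuity, the bound persists throughout $I$. ∎

We can now follow the pulse through the whole chain. The alternation between free flight and brief linear scattering follows the method of ref. [4], but here the multiply reflected waves must also be tracked.

**Proposition 1.** *Let $t_*=(N+\tfrac12)h$ and*
$$w_*=\Phi_{h/2}\,T_{q_N}(D)\Phi_h\cdots T_{q_2}(D)\Phi_h\,T_{q_1}(D)\Phi_h\,w_0 . \tag{9}$$
*Suppose that $\|u(0)-e^{ivx}w_0\|=O(v^{-1/2})$. Then, for a suitable phase $\theta(t)$,*
$$\|u(t)-e^{i\theta(t)}G_t\Phi_{t-t_*}w_*\|^2=\|w_0\|^2-\|w_*\|^2+o(1)$$
*as $v\to\infty$, uniformly for $t_*\le t\le t_*+t_1$.*

*Proof.* We first describe the crossing of site $j$ near a time $nh$, and drop the index $j$. Put $s=t-nh$ and $\tau=2ks$. We call $|s|\le v^{-3/4}$ the crossing window.

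Consider a free packet that reaches this site at $s=0$ with wave number $\pm k$. Let $\alpha\in\mathcal S$ be its profile at that time, including its constant phase. Expanding Eq. (2) and using $k^2-gx_j=v^2$, we see that in the window it equals
$$e^{-iv^2s}e^{\pm ik\xi}\alpha(\xi\mp\tau)+O_{L^2}(v^{-1/2}). \tag{10}$$
The largest neglected term is a phase of order $vs^2$.

Given Schwartz profiles $\alpha$ and $\beta$ arriving from above and below, superpose the stationary solutions of Eq. (6) incident from the two sides. By the bounds following Eq. (7), this gives a smooth solution with
$$(a,b)=\begin{cases}\big(\alpha(\xi-\tau),\ \beta^{\rm out}(\xi+\tau)\big)&\text{above the grating},\\ \big(\alpha^{\rm out}(\xi-\tau),\ \beta(\xi+\tau)\big)&\text{below the grating}.\end{cases}$$
The outgoing profiles belong to $\mathcal S$ and depend continuously on $(\alpha,\beta)$. If $\beta=0$, then $\alpha^{\rm out}=T_q(D)\alpha$. Inside the grating, integration by parts in $\eta$ shows that $a$, $b$ and their derivatives decay faster than any power of $|\tau|$.

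In the window we use the field
$$U_j=e^{-iv^2s}\Big[ae^{i\Theta}+be^{-i\Theta}-\frac1{4k}\big(qae^{3i\Theta}+\bar qbe^{-3i\Theta}\big)\Big]. \tag{11}$$
Insert this into Eq. (1) with $W=W_j$. The terms of order $k^2$ cancel. At order $k$, the first two terms of Eq. (11) give $e^{-iv^2s}$ times
$$2k\big[i(a_\tau+a_\xi)-qb\big]e^{i\Theta}+2k\big[i(b_\tau-b_\xi)-\bar qa\big]e^{-i\Theta}-2k\big(qae^{3i\Theta}+\bar qbe^{-3i\Theta}\big).$$
The square brackets vanish by Eq. (6). The third harmonics are canceled by the last term of Eq. (11).

All remaining terms, including the cubic one, are $O(1)$ in $L^2$, except for $g\xi U_j$, which is $O(1+|\tau|)$. Since $|\tau|=O(v^{1/4})$, the residual has time integral $O(v^{-1/2})$ over the window. At the ends of the window, Eq. (10) matches $U_j$ with the incoming and outgoing free packets up to $O(v^{-1/2})$. The integral of $p$ contributes only constant phases.

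We now assemble a global approximation $U$. It starts as the free packet with datum $e^{ivx}w_0$, which leaves the empty site $0$. In each later window, $U$ is the sum of the fields (11) at the occupied sites. Between windows, it is the sum of the outgoing free packets.

A packet leaving site $j$ with wave number $\pm k_j$ reaches site $j\pm1$ after exactly the time $h$, with wave number $\pm k_{j\pm1}$. Hence the sites occupied at time $nh$ satisfy $|j|\le n$ and $j\equiv n\pmod2$. Each of them receives at most one packet from either side. Between crossings, each gap between sites contains at most one packet.

Up to time $t_*+t_1$, the number of packets and crossings is independent of $v$. The profiles depend on $v$ only through constant phase factors introduced at the crossings, so they stay in a bounded subset of $\mathcal S$. Between windows, each packet is at distance at least $v^{1/4}$ from the gratings and from the other packets. The residual there is $O(v^{-l})$ for every $l$. The same bound holds for the cross terms between different sites during a window, because the sites are a distance of order $v$ apart. Finitely many applications of the Lemma now give
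$$\sup_{0\le t\le t_*+t_1}\|u(t)-U(t)\|=O(v^{-1/2}).$$

The lowest packet never meets a wave coming from below. Its profile is therefore multiplied by $T_{q_n}(D)$ and a constant phase at the $n$th crossing. For $t\ge t_*$, this packet equals $U_*=e^{i\theta(t)}G_t\Phi_{t-t_*}w_*$ up to $O(v^{-1/2})$, and all other packets are a distance of order $v$ away. Thus $\langle u,U_*\rangle=\|w_*\|^2+o(1)$. Conservation of $\|u\|$ gives the result. ∎

## 3. Synthesis of an Arbitrary Waveform

It remains to choose the envelopes in Eq. (9). Consider all states obtained from $w_0$ by finitely many of the following operations: the flows $\Phi_t$ with $t\ge0$, the filters $T_q(D)$, translations, and constant phase factors. These states belong to $\mathcal S$. Let $\mathcal A$ be their closure in $L^2$.

Call a map *admissible* if it sends $\mathcal A$ into itself. The listed operations are admissible because they are continuous. Compositions and strong limits of admissible maps are also admissible. In particular, this applies to multipliers that are bounded by one and converge almost everywhere.

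**Proposition 2.** *The set $\mathcal A$ contains every $f\in L^2$ with $\|f\|=\|w_0\|$.*

*Proof.* We may assume $w_0\neq0$. We enlarge the class of admissible maps in four steps and construct $f$ in a fifth.

**Step 1: causal filters and dispersion of either sign.** Equation (7) gives
$$\frac1{T_q}=1+\Lambda_q+O(\|q\|_{L^1}^4),\qquad \Lambda_q(\eta)=\iint_{\xi<\xi'}q(\xi)\bar q(\xi')e^{2i\eta(\xi'-\xi)}d\xi\,d\xi',$$
uniformly in $\eta$ for $\|q\|_{L^1}\le1$. Hence $(T_{q/\sqrt n})^n\to e^{-\Lambda_q}$.

The function $\Lambda_q$ belongs to the Hardy space of the upper half-plane. Its real part is $m_q=\frac12|\int qe^{-2i\eta\xi}d\xi|^2$. Therefore $\Lambda_q=m_q+i\mathcal Hm_q$, where
$$\mathcal Hm(\eta)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{m(\eta')}{\eta-\eta'}\,d\eta'$$
is an isometry of $L^2$.

Fourier transforms of $C_c^\infty$ functions are dense in $L^4$. Any bounded, compactly supported $m\ge0$ is consequently an $L^2$ limit of functions $m_q$. Passing to an almost everywhere convergent subsequence, we obtain the admissible multiplier
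$$\Pi_m=\exp(-m-i\mathcal Hm). \tag{12}$$

Take $m=(\pi c_0/\ell)\mathbf 1_{[\eta_0,\eta_0+\ell]}$ with $c_0>0$, and let $\ell\to0$. The limit of $\Pi_m$ is $\exp[ic_0/(\eta_0-\eta)]$. Now
$$\frac{c_0}{\eta_0-\eta}=\frac{c_0}{\eta_0}+\frac{c_0\eta}{\eta_0^2}+\frac{c_0\eta^2}{\eta_0^2(\eta_0-\eta)} .$$
The first two terms are removed by a constant phase and a translation. For real $\sigma\ne0$, put $c_0=\sigma\eta_0^3$ and let $\eta_0$ tend to infinity with the sign of $\sigma$. The last term tends to $\sigma\eta^2$. Thus $e^{it\partial^2}$ is admissible for every real $t$.

**Step 2: a pure Kerr phase.** For $s\ge0$, let $\mathcal K_sw=e^{is|w|^2}w$. This map is continuous on $L^2$, since it preserves the norm and almost everywhere convergence. Consider the admissible map
$$\Psi_\ell w=e^{-i\ell\partial^2}\Phi_\ell w=w+2i\int_0^\ell e^{-it\partial^2}\big(|\Phi_tw|^2\Phi_tw\big)\,dt .$$
On bounded subsets of the algebra $H^1$, its Lipschitz constant is $1+O(\ell)$. On bounded subsets of $H^3$, it satisfies $\Psi_\ell w=\mathcal K_{2\ell}w+O_{H^1}(\ell^2)$.

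For $w\in\mathcal S$, the curve $\mathcal K_{s'}w$, $0\le s'\le s$, is bounded in $H^3$. Summing the errors along it gives $\Psi_{s/2n}^{\,n}w=\mathcal K_sw+O_{H^1}(1/n)$. Since $\mathcal A\cap\mathcal S$ is dense in $\mathcal A$, the map $\mathcal K_s$ is admissible.

**Step 3: a Kerr phase in momentum space.** Put $R_\lambda V(x)=\lambda^{-1/2}V(x/\lambda)$, and let $C_\lambda$ denote multiplication by $e^{iy^2/2\lambda}$. The free propagator has the standard far-field factorization
$$e^{i\lambda\partial^2/2}w=i^{-1/2}R_\lambda\big[e^{i\lambda y^2/2}\,\widehat{C_\lambda w}(y)\big]. \tag{13}$$
Since $\mathcal K_{\lambda s}R_\lambda=R_\lambda\mathcal K_s$, it follows that
$$e^{-i\lambda\partial^2/2}\,\mathcal K_{\lambda s}\,e^{i\lambda\partial^2/2}=C_\lambda^{-1}\mathcal F^{-1}\mathcal K_s\mathcal F\,C_\lambda .$$
As $\lambda\to\infty$, $C_\lambda$ tends strongly to the identity. Hence $\widetilde{\mathcal K}_s=\mathcal F^{-1}\mathcal K_s\mathcal F$ is admissible.

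**Step 4: arbitrary passive filters.** This is the step that removes the restriction of causality. Let $w\in\mathcal A$, let $\phi$ be any real measurable function, and set
$$E=\{\eta:\ |\eta|\le\rho,\ |\hat w(\eta)|\ge1/\rho\}.$$
For $s\ge4\pi\rho^2$, let $\vartheta_s(\eta)\in[0,2\pi)$ be the residue of $s|\hat w|^2-\phi$ modulo $2\pi$. Define $m_s=0$ outside $E$, and
$$e^{-2m_s}=1-\frac{\vartheta_s}{s|\hat w|^2}\qquad\text{on }E .$$
Then $0\le m_s\le C\rho^2/s$, so both $m_s$ and $\mathcal Hm_s$ tend to zero in $L^2$ as $s\to\infty$. Consequently $w_s=\Pi_{m_s}(D)w\in\mathcal A$ tends to $w$.

By construction, $e^{is|\hat w_s|^2}=e^{i\phi}$ on $E$. Therefore
$$\limsup_{s\to\infty}\big\|\widetilde{\mathcal K}_sw_s-e^{i\phi(D)}w\big\|\le2\|\hat w\|_{L^2(\mathbb R\setminus E)} .$$
The right side vanishes as $\rho\to\infty$. Every phase multiplier is thus admissible.

Removing the phase in Eq. (12) gives the multipliers $e^{-m}$. Their almost everywhere limits include all measurable functions with values in $[0,1]$. We conclude that
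$$|\hat z|\le|\hat w_0|\ \text{ almost everywhere}\quad\Longrightarrow\quad z\in\mathcal A. \tag{14}$$

**Step 5: reshaping the spectrum.** Fix $\epsilon>0$. We first choose finitely many compact intervals $I_j$ with disjoint interiors, as many compact intervals $J_j$ with disjoint interiors, and complex numbers $\gamma_j\ne0$ with $|\gamma_j|^2\in2\pi\mathbb Q$, such that
$$\Big\|\hat f-\sum_j\gamma_j\mathbf 1_{I_j}\Big\|<\epsilon,\qquad |\gamma_j|^2|I_j|<|J_j|\min_{J_j}|\hat w_0|^2. \tag{15}$$

To find them, approximate $\hat f$ by a step function with such heights and with squared norm $M'<\|w_0\|^2$. Also choose a nonnegative step function of integral greater than $M'$, lying strictly below the continuous function $|\hat w_0|^2$ on its support. Cut both densities into intervals carrying the same small mass, and discard the remainders. When this mass is small enough, the discarded part is negligible and the second family has at least as many intervals as the first. Pairing them gives Eq. (15).

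Let $Q_j$ be a real quadratic polynomial whose derivative maps $I_j$ increasingly onto $J_j$. Thus $Q_j''=\kappa_j:=|J_j|/|I_j|$. Choose smooth cutoffs $0\le\chi_j\le1$, supported in the interior of $I_j$ and equal to one on intervals $I_j'$ with $\sum_j|\gamma_j|^2|I_j\setminus I_j'|<\epsilon^2$. Let $\lambda\to\infty$ through multiples of a common denominator of the numbers $|\gamma_j|^2/2\pi$, and define
$$V_\lambda=\sum_je^{i\lambda Q_j}B_{j,\lambda},\qquad B_{j,\lambda}(y)=\gamma_j\chi_j(y)\left[1+\frac{y^2/2-Q_j(y)}{\lambda|\gamma_j|^2}\right]^{1/2}.$$

On $I_j'$ we have $\lambda^2|V_\lambda|^2\equiv\lambda(y^2/2-Q_j)$ modulo $2\pi$. The map $\mathcal K_{\lambda^2}$ therefore replaces the phase $\lambda Q_j$ by $\lambda y^2/2$ there. The set $\bigcup_j(I_j\setminus I_j')$ contributes an error of at most $2\epsilon+o(1)$. Hence
$$\big\|\mathcal K_{\lambda^2}V_\lambda-e^{i\lambda y^2/2}\hat f\big\|\le3\epsilon+o(1). \tag{16}$$

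We next show that $R_\lambda V_\lambda$ is extremely close to $\mathcal A$. Let $Z_{j,\lambda}$ be the Fourier transform of $R_\lambda(e^{i\lambda Q_j}B_{j,\lambda})$. Completing the square gives the exact identity
$$|Z_{j,\lambda}(Q_j'(y))|=\kappa_j^{-1/2}\,\big|\big(e^{i\partial^2/(2\lambda\kappa_j)}B_{j,\lambda}\big)(y)\big| .$$
The functions $B_{j,\lambda}$ are bounded in $\mathcal S$ and supported in $I_j$. We may therefore expand the propagator in powers of $1/\lambda$, with remainders bounded in $\mathcal S$. Every term of the expansion is supported in $I_j$, and two consequences follow.

On $J_j$, Eq. (15) gives, for large $\lambda$,
$$|Z_{j,\lambda}|\le\kappa_j^{-1/2}|\gamma_j|+O(1/\lambda)<|\hat w_0| .$$
Outside $J_j$, the function $Z_{j,\lambda}$ is $O(\lambda^{-l})$ in $L^1\cap L^2$ for every $l$.

Define $z_\lambda$ by $\hat z_\lambda=\sum_j\mathbf 1_{J_j}Z_{j,\lambda}$. Then $z_\lambda\in\mathcal A$ by Eq. (14), and $z_\lambda-R_\lambda V_\lambda=O(\lambda^{-l})$ in $L^2\cap L^\infty$. Both functions are uniformly bounded. On bounded values, $\mathcal K_{\lambda^3}$ has pointwise Lipschitz constant $O(\lambda^3)$. Taking $l=4$, we obtain
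$$\mathcal K_{\lambda^3}z_\lambda=R_\lambda\mathcal K_{\lambda^2}V_\lambda+o_{L^2}(1).$$
Equations (13) and (16) now show that
$$\big\|i^{-1/2}e^{-i\lambda\partial^2/2}\mathcal K_{\lambda^3}z_\lambda-f\big\|\le3\epsilon+o(1).$$
The state subtracted from $f$ here lies in $\mathcal A$. Since $\epsilon$ is arbitrary and $\mathcal A$ is closed, $f\in\mathcal A$. ∎

*Proof of the Theorem.* Translations and constant phases commute with $\Phi_t$ and $T_q(D)$. By Proposition 2, for any $\epsilon>0$, some finite product of flows and filters takes $w_0$ within $\epsilon$ of $e^{i\theta_*}f(\cdot-y_*)$, for suitable $\theta_*$ and $y_*$.

Round the flow times in this product to positive multiples of a small $h$, and the final one to an odd multiple of $h/2$. Insert flows of duration $h$ between adjacent filters, and empty gratings $T_0=1$ where needed. By continuity, we obtain a state $w_*$ of the form (9) with
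$$\|w_*-e^{i\theta_*}f(\cdot-y_*)\|<2\epsilon .$$
In particular, $\|w_0\|^2-\|w_*\|^2\le4\epsilon\|w_0\|$.

Choose $\epsilon$ small, using the continuity of $\Phi_t$ at $f$ uniformly on $[0,t_1]$. This fixes $h$, $N$ and the envelopes. Proposition 1 then gives Eq. (4) for all large $v$. The support condition holds with $c=h/2$.

For the soliton released from rest, let $U$ be the free falling soliton on $-v/g\le t\le0$. On this interval $X(t)\le-v|t|$, while $W$ is supported in $x\ge cv$. The residual therefore obeys
$$\|F(t)\|\le Cv\,e^{-\nu v(c+|t|)}.$$
Applying the Lemma on successive unit intervals bounds the error, up to time zero, by
$$Cv\sum_{n\ge0}C_\Gamma^{\,n+1}e^{-\nu v(c+n)}=O(e^{-\nu cv/2}).$$
This also verifies the smallness condition of the Lemma at each step. Up to a constant phase, $u(0)$ thus satisfies the hypothesis of Proposition 1. ∎

## 4. Variational Versus Exact Bisolitons

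We now return to the waveforms compared in ref. [1]. The modulus of the bisoliton given in Sect. 3 of that paper has the form
$$|A|=c_1f_{im}(\tau)\,|z-z_c|\ \mathrm{sech}\big[c_2f_{im}(\tau)(z-z_c)^2+\delta(\tau)\big],$$
with positive constants $c_1$ and $c_2$. There $f_{im}$ decays exponentially and $\delta=-\ln f_{im}+O(1)$ as $\tau\to\infty$. A change of variable gives
$$\int|A|^2dz=c_1^2c_2^{-3/2}f_{im}^{1/2}\int s^2\,\mathrm{sech}^2(s^2+\delta)\,ds\longrightarrow0 .$$
The GP equation conserves this integral, so the expression is not a solution.

The parabola itself also restricts the output. For $V=-gx-\omega^2x^2$, make the change of frame in Eq. (2), with $\dot K=-V'(Z)$ and $\dot S=K^2-V(Z)$. The profile then solves the GP equation with the even potential $-\omega^2y^2$. This is the well-known separation of the center of mass [21]. By uniqueness, an even pulse stays even about its moving center. Gravity can therefore never unbalance its two halves.

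The barriers (5) have no such restriction. The Theorem applies with $f$ equal to the super-sech mode, the Hermite–Gaussian mode, or the initial profile of ref. [1], each normalized to the incoming atom number. The exact GP dynamics produces each of them, to any accuracy, at the exit of a suitable barrier.

The natural choice for interferometry is an exact two-soliton state [22]. Such a state has spectral parameters $\zeta_1,\zeta_2$ in the upper half-plane and populations $4\operatorname{Im}\zeta_1$ and $4\operatorname{Im}\zeta_2$. Its two positions and two phases are free. The incoming soliton $\nu\,\mathrm{sech}(\nu x)$ has atom number $2\nu$, so the only condition is
$$\operatorname{Im}\zeta_1+\operatorname{Im}\zeta_2=\nu/2 . \tag{17}$$
Bound and separating pairs are both allowed, with equal or unequal populations.

**Corollary.** *Let $g>0$, and let $f$ be any two-soliton state satisfying Eq. (17). For all $\varepsilon,t_1>0$, a static repulsive barrier converts the soliton released from rest into a field that stays within $\varepsilon$ of the falling bisoliton generated by $f$, in the sense of Eq. (4), for the time $t_1$. If $\varepsilon$ is small and the barrier is switched off at $t_*$, the field stays within $C_f\varepsilon$ of an exact falling bisoliton for all later times.*

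*Proof.* The first statement is the Theorem. For the second, we use the stability theorem of Koch and Tataru [23]. For each pure multisoliton state $f$, it provides $\varepsilon_0,C_f>0$ such that, whenever $\|w-f\|\le\varepsilon<\varepsilon_0$, there is a pure multisoliton state $f'$ with the same number of solitons and
$$\sup_t\|\Phi_tw-\Phi_tf'\|\le C_f\varepsilon .$$
Apply this to the whole field at $t_*$ in the falling frame, and use Eq. (2). ∎

## 5. Discussion and Concluding Remarks

We have determined which waveforms a static beam splitter can approximate when it acts on a falling attractive condensate. The main conclusions are as follows:

- Every waveform with the incoming atom number can be approximated, up to a translation and a global phase. The atom number is conserved, so this class cannot be enlarged.
- A single soliton can be converted into any exact bisoliton of the same atom number with efficiency arbitrarily close to one. The corresponding bound for a fast collision with a delta barrier is $2\sqrt2-2$.
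- Neither of the two variational modes, nor the profile of ref. [1], is singled out by the GP equation. The choice among them is made by the design of the barrier.

The interactions are essential to this result. Without them, a static potential would leave the energy distribution of the atoms unchanged. With them, they serve twice: once to turn weak reflection losses into spectral phases, and once to redistribute the spectrum.

The result is an existence theorem within the one-dimensional mean-field model. The barrier depends on the input, the target and $g$, and the proof gives no practical bound on the number of gratings or on the drop height. With the barrier left on, we have proved closeness to the bisoliton over an arbitrary prescribed finite time, but not over infinite time. We do not know whether a barrier of finite extent can split a soliton with no radiation at all.
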